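# The spectrum of the linearization at solitary waves of the Dirac equation with concentrated nonlinearity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boussaïd, Cacciapuoti, Carlone, Comech, Noja and Posilicano on the spectrum of the linearization at solitary waves of the Soler model with a point nonlinearity. We factor the boundary determinant and obtain a linear equation for the mean of two decay rates. This equation yields the eigenvalues, their multiplicities and the virtual levels. Two entries in the original table of multiplicities are corrected. The same reduction recovers, for wider ranges of frequencies, the results on perturbations which break the $\mathbf{SU}(1,1)$ symmetry.

## 1. Introduction

This article concerns the solitary waves $\phi(x)e^{-i\omega t}$ of the equation

$$
i\partial_t\psi=D_m\psi-\delta(x)f(\psi^*\sigma_3\psi)\sigma_3\psi,\qquad
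D_m=i\sigma_2\partial_x+m\sigma_3=\begin{bmatrix}m&\partial_x\\-\partial_x&-m\end{bmatrix}.
\tag{1.1}
$$

Here $\psi(t,x)\in\mathbb C^2$, $x\in\mathbb R$, $m>0$, and $\sigma_j$ are the Pauli matrices. The function $f\in C(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$ is real-valued, with $f(0)=0$.

The Cauchy problem for (1.1) is treated in [2]. The spectrum of the linearization was determined in [1, Theorem 2.11]; we follow the numbering of the arXiv version of 5 July 2023. Analogous results for the Schrödinger and Klein–Gordon equations are in [3, 4, 5].

The proof in [1] reduces the eigenvalue problem, by parity, to a $2\times2$ determinant. Removing the square roots produces a quartic, whose admissible roots are selected by a sign analysis of three coefficients. The thresholds and the case $\kappa=0$ (with $\kappa$ the local exponent of $f$) need separate computations. The multiplicities are found from the spectra of two auxiliary operators, from Jordan chains and from a continuity argument.

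We keep the parity splitting and the determinant of [1], and we replace the remaining steps by one factorization, Lemma 3.2. It shows that the nontrivial eigenvalues $\lambda=i\Lambda$ are the solutions of

$$
(2\Omega_\kappa-\omega)\,p(\Lambda)=\omega\sqrt{m^2-\omega^2},\qquad
p(\Lambda)=\tfrac12\Big(\sqrt{m^2-(\omega+\Lambda)^2}+\sqrt{m^2-(\omega-\Lambda)^2}\Big),
$$

where $\Omega_\kappa=m(\kappa+1)/(2\kappa)$. The function $p$ does not depend on $\kappa$. It is real only when $\Lambda^2$ is real, and there it is monotone in $\Lambda^2$. All the regimes are therefore obtained by comparing one number with two values of $p$.

Some of the tools are known. Lemma 3.1 combines Krein's resolvent formula (see [6, 7] for Dirac point interactions) with the trace computation of multiplicities (see [8]); we include its short proof. As far as we recall, the sum of the two decay rates is already used as an unknown in the Schrödinger problem [3], where the sum of their squares is constant. Our contribution is the factorization for the Dirac problem and its consequences.

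The main theorem is stated in Section 2 and proved in Section 3. Sections 4 and 5 are not needed for that proof. They apply the method to the two perturbation results of [1], Theorems 4.1 and 5.1. No result of [1] is assumed.

## 2. The Soler model with concentrated nonlinearity

For $\psi\in H^1(\mathbb R\setminus\{0\},\mathbb C^2)$, put $\hat\psi=(\psi(0^+)+\psi(0^-))/2$ and $[\psi]_0=\psi(0^+)-\psi(0^-)$. Equation (1.1) means the free equation for $x\ne0$, together with the jump condition

$$
i\sigma_2[\psi]_0=f(\hat\psi^*\sigma_3\hat\psi)\sigma_3\hat\psi .
$$

### 2.1. Solitary waves

The free operator has spectrum $\sigma(D_m)=\mathbb R\setminus(-m,m)$. For $E\notin\sigma(D_m)$, let

$$
\nu(E)=\sqrt{m^2-E^2},\qquad \mu(E)=\sqrt{\frac{m-E}{m+E}} .
$$

Both radicands avoid $(-\infty,0]$, and we take the roots with positive real part. These functions are holomorphic and satisfy $\nu(E)=(m+E)\mu(E)$ and $\mu(-E)=1/\mu(E)$. The function $\mu$ is injective.

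The $L^2(\mathbb R_+)$-solutions of $D_m\psi=E\psi$ are the multiples of

$$
e_E(x)=\begin{bmatrix}1\\ \mu(E)\end{bmatrix}e^{-\nu(E)x}.
$$

For $E\in\sigma(D_m)$ there are no nonzero $L^2$-solutions, since all solutions are oscillatory or affine.

Fix $\omega\in(-m,m)$ and abbreviate $\mu=\mu(\omega)$, $\varkappa=\nu(\omega)$. As in [1], we study the solitary waves with profile

$$
\phi(x)=\alpha\begin{bmatrix}1\\ \mu\operatorname{sgn}x\end{bmatrix}e^{-\varkappa|x|},\qquad \alpha>0,\quad f(\alpha^2)=2\mu .
\tag{2.1}
$$

### 2.2. Spectrum of the linearization operator

Let $\kappa=\alpha^2f'(\alpha^2)/f(\alpha^2)$ and $\Pi_1=\operatorname{diag}(1,0)$. Substituting $\psi=(\phi+r+is)e^{-i\omega t}$ leads to the operator

$$
\mathbf A(\omega,\kappa)=\begin{bmatrix}0&D_m-\omega\\-(D_m-\omega)&0\end{bmatrix}
$$

in $L^2(\mathbb R,\mathbb C^4)$. Its domain consists of the pairs $(r,s)\in H^1(\mathbb R\setminus\{0\},\mathbb C^4)$ such that

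$$
i\sigma_2[r]_0=2\mu(\sigma_3+2\kappa\Pi_1)\hat r,\qquad i\sigma_2[s]_0=2\mu\sigma_3\hat s .
\tag{2.2}
$$

The parity map $\psi(x)\mapsto\sigma_3\psi(-x)$ commutes with $D_m$ and preserves (2.2). Hence $\mathbf A=\mathbf A_{\rm eo}\oplus\mathbf A_{\rm oe}$. The first summand acts on pairs with $r_1,s_1$ even and $r_2,s_2$ odd, and the second on pairs with the opposite parities.

We use the following terminology.

- The *essential spectrum* is the spectrum without the isolated eigenvalues of finite algebraic multiplicity.
- A threshold $\lambda$ is a *virtual level* if $\mathbf A\Psi=\lambda\Psi$ has a solution which satisfies (2.2) and is bounded but not in $L^2$.
- The *additional eigenvalues* are the nonzero eigenvalues of $\mathbf A_{\rm eo}$.

For $\kappa\ne0$, set

$$
\Omega_\kappa=\frac{\kappa+1}{2\kappa}\,m,\qquad
\mathcal T_\kappa=\frac{4\Omega_\kappa|\Omega_\kappa|}{m+4|\Omega_\kappa|}=
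\begin{cases}
\dfrac{(\kappa+1)^2m}{\kappa(\kappa+2)},&-1\le\kappa<0,\\[2ex]
\dfrac{(\kappa+1)^2m}{\kappa(3\kappa+2)},&\text{otherwise.}
\end{cases}
$$

**Theorem 2.1.** *Let $\omega\in(-m,m)$ and $\kappa\in\mathbb R$.*

1. *The spectrum and the point spectrum of $\mathbf A$ are symmetric with respect to $\mathbb R$ and $i\mathbb R$.*

2. *If $(\omega,\kappa)\neq(0,-1)$, then $\sigma_{\rm ess}(\mathbf A)=i\big(\mathbb R\setminus(-m+|\omega|,m-|\omega|)\big)$. If $(\omega,\kappa)=(0,-1)$, then $\sigma_{\rm ess}(\mathbf A)=\mathbb C$.*

3. *For $\omega\ne0$, $\dim\ker\mathbf A$ equals $1$ if $\kappa\ne0$ and $2$ if $\kappa=0$. For $\omega=0$, it equals $3$ if $\kappa\ne0$ and $4$ if $\kappa=0$.*

4. *The algebraic multiplicity of $\lambda=0$ is*
$$
\dim\bigcup_{n\ge1}\ker\mathbf A^n=\begin{cases}
\infty,&(\omega,\kappa)=(0,-1),\\
4,&\omega=0,\ \kappa\ne-1,\\
4,&\kappa\neq0,\ \omega=\Omega_\kappa\ne0,\\
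2,&\text{otherwise.}
\end{cases}
$$

5. *One has $\sigma_{\rm p}(\mathbf A_{\rm oe})=\{\pm2\omega i\}$. For $\omega\ne0$, these eigenvalues of $\mathbf A_{\rm oe}$ are geometrically simple. They are embedded if $|\omega|\ge m/3$, and they are isolated and algebraically simple if $0<|\omega|<m/3$. For $\omega=0$, both multiplicities equal two.*

6. *For $\omega\ne0$, the thresholds $\pm i(m-|\omega|)$ are virtual levels if and only if $\kappa\ne0$ and $\omega=\mathcal T_\kappa$. One has $\mathcal T_\kappa\in(0,m)$ exactly for $\kappa<-1$ and $\kappa>2^{-1/2}$, and $\mathcal T_\kappa\in(-m,0)$ exactly for $-1<\kappa<2^{-1/2}-1$.*

7. *One has $\sigma_{\rm p}(\mathbf A(0,-1))=\mathbb C\setminus i(\mathbb R\setminus(-m,m))$. For $(\omega,\kappa)\ne(0,-1)$, additional eigenvalues exist only for the frequencies in the following table.*

| Range of $\kappa$ | Imaginary pair in the gap | Real pair |
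|---|---|---|
| $\kappa<-1$ | $\mathcal T_\kappa<\omega<\Omega_\kappa$ | $\Omega_\kappa<\omega<2\Omega_\kappa$ |
| $\kappa=-1$ | none | none |
| $-1<\kappa\le-1/2$ | $\Omega_\kappa<\omega<\mathcal T_\kappa$ | $2\Omega_\kappa<\omega<\Omega_\kappa$ |
| $-1/2<\kappa<-1/3$ | $\Omega_\kappa<\omega<\mathcal T_\kappa$ | $-m<\omega<\Omega_\kappa$ |
| $-1/3\le\kappa<2^{-1/2}-1$ | $-m<\omega<\mathcal T_\kappa$ | none |
| $2^{-1/2}-1\le\kappa\le2^{-1/2}$ | none | none |
| $2^{-1/2}<\kappa\le1$ | $\mathcal T_\kappa<\omega<m$ | none |
| $\kappa>1$ | $\mathcal T_\kappa<\omega<\Omega_\kappa$ | $\Omega_\kappa<\omega<m$ |

*For these frequencies there are exactly two additional eigenvalues $\pm\lambda$. They are algebraically simple for $\mathbf A_{\rm eo}$, and*

$$
\lambda^2=\frac{\varkappa^4}{(2\Omega_\kappa-\omega)^2}\cdot\frac{4\Omega_\kappa(\omega-\Omega_\kappa)}{\varkappa^2+(2\Omega_\kappa-\omega)^2}.
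\tag{2.3}
$$

*As $\omega$ approaches an endpoint $\mathcal T_\kappa$, $\Omega_\kappa$ or $2\Omega_\kappa$ in the table, they tend to the thresholds, to $0$, or to $\pm\infty$, respectively.*

**Remark 2.2.** Part 4 differs from [1] in two entries. For $\omega=0$ and $\kappa\notin\{-1,0\}$, the value given there is $2$, which is incompatible with the three-dimensional kernel in Part 3. For $(\omega,\kappa)=(0,-1)$, the value given there is $6$, but Section 3.3 exhibits an infinite Jordan chain. Also, simplicity in Parts 5 and 7 has to be understood within a parity subspace, since an additional eigenvalue may coincide with $\pm2\omega i$.

## 3. Proof of Theorem 2.1

### 3.1. Symmetries and the essential spectrum of $\mathbf A$

Complex conjugation commutes with $\mathbf A$, and $(r,s)\mapsto(r,-s)$ anticommutes with it. Both maps preserve the domain. This proves Part 1.

In the variables $u=r-is$ and $v=r+is$, the operator $\mathbf A$ acts as $iH$, where

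$$
H=\operatorname{diag}(D_m-\omega,\ \omega-D_m).
$$

With $\lambda=i\Lambda$, the eigenvalue equation becomes $D_mu=(\omega+\Lambda)u$, $D_mv=(\omega-\Lambda)v$.

A function of given parity is determined by its restriction to $\mathbb R_+$. For $\Psi=(u,v)$, write $\gamma_j\Psi=(u_j(0^+),v_j(0^+))$, $j=1,2$. Conditions (2.2) then take the form

$$
B\Psi:=\gamma_2\Psi-K\gamma_1\Psi=0,\qquad
K_{\rm eo}=\mu\begin{bmatrix}1+\kappa&\kappa\\ \kappa&1+\kappa\end{bmatrix},\qquad K_{\rm oe}=\mu^{-1}I_2 .
\tag{3.1}
$$

Let $H_K$ denote $H$ with domain $\{\Psi\in H^1(\mathbb R_+,\mathbb C^4):B\Psi=0\}$. Then $\mathbf A_{\rm eo}$ and $\mathbf A_{\rm oe}$ are similar to $iH_K$ with the respective $K$.

Put $\Lambda_*=m-|\omega|$, $\Sigma=\mathbb R\setminus(-\Lambda_*,\Lambda_*)$ and $\mathcal D=\mathbb C\setminus\Sigma$. Thus $\Lambda\in\mathcal D$ exactly when both energies $\omega\pm\Lambda$ lie outside $\sigma(D_m)$. For such $\Lambda$, let $\mu_\pm=\mu(\omega\pm\Lambda)$ and $\nu_\pm=\nu(\omega\pm\Lambda)$. The $L^2$-solutions of $H\Psi=\Lambda\Psi$ are $\Phi(\Lambda)c=(c_1e_{\omega+\Lambda},c_2e_{\omega-\Lambda})$ with $c\in\mathbb C^2$. Hence

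$$
\ker(H_K-\Lambda)=\Phi(\Lambda)\ker T(\Lambda),\qquad T(\Lambda):=B\Phi(\Lambda)=\operatorname{diag}(\mu_+,\mu_-)-K .
\tag{3.2}
$$

**Lemma 3.1.** *One has $\Sigma\subset\sigma_{\rm ess}(H_K)$. If $\det T\not\equiv0$, then the spectrum of $H_K$ in $\mathcal D$ consists of the zeros of $\det T$. Each zero is an eigenvalue whose algebraic multiplicity equals its order.*

*Proof.* For $\Lambda\in\Sigma$, one of the two energies admits a plane wave. Smooth cutoffs of this wave to $[n,2n]$, once normalized, are approximate eigenvectors. So $\Sigma$ lies in the spectrum, and none of its points is isolated.

Let $R(\Lambda)$ be the resolvent of $H$ with the boundary condition $\gamma_1\Psi=0$. With this condition, each block is the free operator restricted to odd-even functions. Therefore $R(\Lambda):L^2\to H^1$ is holomorphic in $\mathcal D$. Wherever $T$ is invertible,

$$
(H_K-\Lambda)^{-1}=R-\Phi T^{-1}BR .
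$$

Indeed, the right-hand side maps into $\ker B$ and is a right inverse, while $H_K-\Lambda$ is injective by (3.2).

Differentiating $(H-\Lambda)\Phi=0$ and $\gamma_1\Phi=I_2$ in $\Lambda$ gives $\Phi'=R\Phi$, so $T'=BR\Phi$. The Riesz projection at a zero of $\det T$ is the residue of $\Phi T^{-1}BR$, and thus has finite rank. Its rank is its trace, which equals

$$
\operatorname{Res}\operatorname{tr}(T^{-1}BR\Phi)=\operatorname{Res}\operatorname{tr}(T^{-1}T')=\operatorname{Res}\frac{(\det T)'}{\det T}.\qquad\square
$$

We will see that $\det T\equiv0$ only for $K=K_{\rm eo}$ and $(\omega,\kappa)=(0,-1)$. In that case every point of $\mathcal D$ is an eigenvalue, by (3.2). Together with the lemma, this gives Part 2.

### 3.2. Point spectrum of $\mathbf A$

#### 3.2.1. The odd-even subspace and the eigenvalues $\pm2\omega i$

Here (3.1) does not couple $u$ and $v$. A nonzero component $e_E$ must satisfy $\mu(E)=1/\mu=\mu(-\omega)$, that is, $E=-\omega$. So the eigenvectors are $(e_{-\omega},0)$ with $\Lambda=-2\omega$ and $(0,e_{-\omega})$ with $\Lambda=2\omega$. These points lie in $\mathcal D$ exactly when $|\omega|<m/3$. In that case each factor of

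$$
\det T=(\mu_+-\mu(-\omega))(\mu_--\mu(-\omega))
$$

has one zero, which is simple because $\mu(\cdot)$ is injective. Lemma 3.1 now gives Part 5.

#### 3.2.2. The even-odd subspace and virtual levels at thresholds

There are no eigenvalues on $\Sigma$. Indeed, one component of an eigenvector would vanish, and (3.1) would force the other one to have energy $E$ with $\mu(E)=\mu$. This means $\Lambda=0\notin\Sigma$.

On $\mathcal D$, define

$$
p(\Lambda)=\frac{\nu_++\nu_-}{2},\qquad g_\pm=\nu_\pm+\mu(m+\omega\pm\Lambda)=(m+\omega\pm\Lambda)(\mu_\pm+\mu).
$$

The function $p$ is even, $\operatorname{Re}p>0$, and $g_\pm\ne0$. Since $\nu_-^2-\nu_+^2=4\omega\Lambda$, we have

$$
\nu_\pm=p\mp\frac{\omega\Lambda}{p}.
\tag{3.3}
$$

**Lemma 3.2.** *For $K=K_{\rm eo}$,*

$$
\det T(\Lambda)=-\frac{4m\,\Lambda^2F(\Lambda)}{(m+\omega)^2g_+g_-},\qquad
F(\Lambda)=m+\kappa(m-\omega)-\frac{\kappa\omega\varkappa}{p(\Lambda)} .
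\tag{3.4}
$$

*Proof.* Let $d_\pm=\mu_\pm-\mu$ and $c=2m/(m+\omega)$. Then

$$
d_\pm g_\pm=(m+\omega\pm\Lambda)(\mu_\pm^2-\mu^2)=\mp c\Lambda .
$$

By (3.3), $g_+-g_-=2\Lambda(\mu-\omega/p)$. Consequently,

$$
\det T=d_+d_--\kappa\mu(d_++d_-)
=-\frac{c\Lambda}{g_+g_-}\big(c\Lambda+\kappa\mu(g_+-g_-)\big)
=-\frac{c\Lambda^2}{g_+g_-}\Big(c+2\kappa\mu^2-\frac{2\kappa\mu\omega}{p}\Big).
$$

It remains to use $(m+\omega)\mu^2=m-\omega$ and $(m+\omega)\mu=\varkappa$. $\square$

Substituting (3.3) into $\nu_+^2+\nu_-^2=2(\varkappa^2-\Lambda^2)$ gives $\Lambda^2(p^2+\omega^2)=p^2(\varkappa^2-p^2)$, that is,

$$
\Lambda^2=h(p(\Lambda)),\qquad h(p):=\frac{p^2(\varkappa^2-p^2)}{p^2+\omega^2}.
\tag{3.5}
$$

**Lemma 3.3.** *Let $\omega\ne0$, $p_*=\sqrt{|\omega|(m-|\omega|)}$ and $p_0\in\mathbb R$. The equation $p(\Lambda)=p_0$ has roots in $\mathcal D$ if and only if $p_0>p_*$. The roots are then $\pm\sqrt{h(p_0)}$. They are real and simple if $p_0<\varkappa$, and imaginary and simple if $p_0>\varkappa$. If $p_0=\varkappa$, they form a double root at $0$.*

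*Proof.* By (3.5), a root has real square $h(p_0)$. Conversely, if $\Lambda^2\in(-\infty,\Lambda_*^2)$, then $\nu_\pm$ are positive or complex conjugate, so $p$ is real. On this interval $p$ is a continuous function of $\Lambda^2$. It is injective by (3.5), hence monotone. It tends to $+\infty$ at the left end, equals $\varkappa$ at $0$, and tends to $p_*$ at the right end. This locates the roots.

Near a root $\Lambda_0$, the function $\Lambda^2-\Lambda_0^2=h(p(\Lambda))-h(p_0)$ is a holomorphic multiple of $p(\Lambda)-p_0$. So the root is simple if $\Lambda_0\ne0$. If $\Lambda_0=0$, its order is at most two, and it is exactly two because $p$ is even. $\square$

**Proof of Part 7.** If $\kappa\omega=0$, then $F\equiv m(1+\kappa)$. There are then no additional eigenvalues, except at $(\omega,\kappa)=(0,-1)$, where the point spectrum is $i\mathcal D$.

Let $\kappa\omega\ne0$, and drop the index $\kappa$. Now $F=\kappa(2\Omega-\omega-\omega\varkappa/p)$ is not constant. It has no zeros if $\omega=2\Omega$. Otherwise its zeros, with their orders, are the roots of

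$$
p(\Lambda)=p_0:=\frac{\omega\varkappa}{2\Omega-\omega}.
$$

The number $p_0$ is positive exactly when $\omega$ is strictly between $0$ and $2\Omega$. In that range,

$$
p_0-\varkappa=\frac{2\varkappa(|\omega|-|\Omega|)}{|2\Omega-\omega|},\qquad
p_0^2-p_*^2=\frac{p_*^2\,(m+4|\Omega|)\,(|\omega|-|\mathcal T|)}{(2\Omega-\omega)^2}.
\tag{3.6}
$$

For $\Omega\neq0$, the number $\mathcal T$ lies between $0$ and $\Omega$. Lemmas 3.1–3.3 thus give a simple imaginary pair $\pm\lambda$ for $\omega$ strictly between $\mathcal T$ and $\Omega$, and a simple real pair for $\omega$ strictly between $\Omega$ and $2\Omega$. There are no other additional eigenvalues.

To obtain the table, we intersect these intervals with $(-m,m)$. Since $2\Omega/m=1+1/\kappa$, we have $\Omega<0$ exactly for $-1<\kappa<0$, and

$$
\begin{aligned}
|\mathcal T|<m&\iff|1+1/\kappa|<1+\sqrt2\iff\kappa\notin[2^{-1/2}-1,\,2^{-1/2}],\\
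|\Omega|<m&\iff\kappa\notin[-1/3,1],\qquad\qquad |2\Omega|\le m\iff\kappa\le-1/2 .
\end{aligned}
\tag{3.7}
$$

Formula (2.3) is the identity $\lambda^2=-h(p_0)$. The limits at $\mathcal T$ and $\Omega$ follow from $h(p_*)=\Lambda_*^2$ and $h(\varkappa)=0$. The limit at $2\Omega$ is read off from (2.3). This includes the case $2\Omega=-m$, where $\lambda^2$ grows like $(m+\omega)^{-1}$. $\square$

**Proof of Part 6.** Let $\omega\ne0$. At $\Lambda=\pm\Lambda_*$, one energy equals $\pm m$ and the other lies in $(-m,m)$. For $E\in[-m,m]$, the bounded solutions of $D_m\psi=E\psi$ on $\mathbb R_+$ are the multiples of

$$
\sqrt{m+E}\;e_E=\begin{bmatrix}\sqrt{m+E}\\ \sqrt{m-E}\end{bmatrix}e^{-\nu(E)x},
$$

with the right-hand side extended by continuity to $E=\pm m$. At $E=\pm m$, this solution violates the condition $\psi_2(0)=\mu^{-1}\psi_1(0)$. So the odd-even subspace has no virtual levels.

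In the even-odd subspace, we compute the boundary determinant in this basis. It is given by (3.4), with $g_\pm$ replaced by $\sqrt{m-E}+\mu\sqrt{m+E}$ at $E=\omega\pm\Lambda$. These factors remain positive up to the thresholds. Hence a nonzero bounded solution exists if and only if $F(\Lambda_*)=0$, and it is not in $L^2$ because there are no eigenvalues on $\Sigma$. The condition $F(\Lambda_*)=0$ means that $\kappa\ne0$ and $p_0=p_*$. By (3.6), this is $\omega=\mathcal T_\kappa$. The ranges of $\kappa$ come from (3.7). $\square$

**Remark 3.4.** In [1], virtual levels are described as limits of eigenvalues. For the additional eigenvalues, this selects the same parameters. They reach the thresholds at $\omega=\mathcal T_\kappa$ by Part 7. Conversely, any such limit with $\omega\ne0$ satisfies $F(\Lambda_*)=0$ by continuity.

### 3.3. Multiplicity of the zero eigenvalue

By Part 5, the odd-even subspace contributes $2$ to both multiplicities if $\omega=0$, and nothing otherwise. In the even-odd subspace,

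$$
T(0)=-\kappa\mu\begin{bmatrix}1&1\\1&1\end{bmatrix}.
$$

Its kernel has dimension $1$ if $\kappa\ne0$ and $2$ if $\kappa=0$. With (3.2), this proves Part 3.

If $(\omega,\kappa)\ne(0,-1)$, then Lemma 3.1 and (3.4) show that the algebraic multiplicity for $\mathbf A_{\rm eo}$ is $2$ plus the order of $F$ at $0$. By Lemma 3.3 and (3.6), this order is $2$ if $\kappa\omega\ne0$ and $\omega=\Omega_\kappa$. In all other cases it is $0$.

If $(\omega,\kappa)=(0,-1)$, then $T(\Lambda)$ annihilates $c(\Lambda)=(1,-\mu(\Lambda))$. Expand $\Phi(\Lambda)c(\Lambda)=\sum_{n\ge0}\Lambda^n\Psi_n$ in $H^1$. The coefficients satisfy $B\Psi_n=0$, $\Psi_0\ne0$, $H\Psi_0=0$ and $H\Psi_{n+1}=\Psi_n$, so they form an infinite Jordan chain.

This proves Part 4 and completes the proof of Theorem 2.1. $\square$

## 4. Parity-preserving perturbation

**Model.** In this section and the next one, $\sigma_3$ in the nonlinearity is replaced by a real symmetric matrix $V$. The jump condition becomes $i\sigma_2[\psi]_0=f(\hat\psi^*V\hat\psi)V\hat\psi$. For a real profile $\phi$, put

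$$
w=V\hat\phi,\qquad \tau=\hat\phi^{T}V\hat\phi,\qquad W=ww^T/\tau,\qquad f=f(\tau),\qquad \kappa=\tau f'(\tau)/f(\tau).
$$

The linearization $\mathbf A(\epsilon)$ acts as before, with (2.2) replaced by

$$
i\sigma_2[r]_0=f(V+2\kappa W)\hat r,\qquad i\sigma_2[s]_0=fV\hat s .
\tag{4.1}
$$

Here we take $V=\sigma_3+\epsilon I_2$ with $|\epsilon|<1$. The profile has the form (2.1), with the amplitude now determined by $(1+\epsilon)f=2\mu$.

**Theorem 4.1.** *For all $\omega\in(-m,m)$ and $|\epsilon|<1$, the even-odd part of $\mathbf A(\epsilon)$ is $\mathbf A_{\rm eo}(\omega,\kappa)$. The eigenvalues of the odd-even part are $\pm i(2\omega+\zeta(\epsilon))$, where $\zeta(\epsilon)$ is real and tends to $0$ as $\epsilon\to0$.*

*Proof.* We have $W=(1+\epsilon)\Pi_1$. So (4.1) leaves $K_{\rm eo}$ unchanged and replaces $K_{\rm oe}$ by $kI_2$, where $k=(1+\epsilon)/((1-\epsilon)\mu)>0$. As in Section 3.2.1, the eigenvalues are $\pm i(\omega-E)$ with $\mu(E)=k$. The solution $E=m(1-k^2)/(1+k^2)$ is real and tends to $-\omega$ as $\epsilon\to0$. $\square$

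## 5. Broken parity perturbation

**Model.** Let $V=\sigma_3+\epsilon\sigma_1$ and $f(\tau)=|\tau|^\kappa$ with $\kappa>0$. We assume that $\omega>|\epsilon|\varkappa$ and put $\eta=\sqrt{\omega^2-\epsilon^2\varkappa^2}$.

**Solitary waves.** For $E\notin\sigma(D_m)$, an $L^2$-solution of $D_m\psi=E\psi$ on $\mathbb R\setminus\{0\}$ is determined by $\hat\psi$, which is arbitrary. It satisfies $i\sigma_2[\psi]_0=N(E)\hat\psi$, where $N(E)=2(m\sigma_3-E)/\nu(E)$. One computes

$$
\det(N(E)-fV)=\frac{4mf}{\nu(E)}-4-(1+\epsilon^2)f^2 .
$$

For a solitary wave, this determinant must vanish at $E=\omega$. As in [1], we take the root

$$
f=\frac{2(m-\eta)}{(1+\epsilon^2)\varkappa},
$$

which equals $2\mu$ at $\epsilon=0$. The real vector $\hat\phi$ spans the kernel of $N(\omega)-fV$. Hence $\hat\phi\hat\phi^T$ is proportional to the adjugate of this matrix, and is a positive multiple of $\omega+m\sigma_3-\frac{m-\eta}{1+\epsilon^2}V$. Using $V^2=1+\epsilon^2$ and $V\sigma_3+\sigma_3V=2$, we find that $\tau>0$ and

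$$
\operatorname{tr}W=(1+\epsilon^2)\frac{\omega}{\eta},\qquad \operatorname{tr}(\sigma_3W)=1-\frac{\epsilon^2m}{\eta},\qquad \operatorname{tr}(VW)=1+\epsilon^2 .
\tag{5.1}
$$

The length of $\hat\phi$ is fixed by $\tau^\kappa=f$.

**Linearization.** For nonreal $E$, let

$$
G(E)=(N(E)-fV)^{-1}=\frac{\varkappa\,(2m\sigma_3+2E-f\nu(E)V)}{4mf\,(\nu(E)-\varkappa)} .
$$

By (5.1) and the identities $(1+\epsilon^2)\omega^2=\eta^2+\epsilon^2m^2$ and $\nu(E)^2-\varkappa^2=\omega^2-E^2$,

$$
\Gamma(E):=\kappa f\operatorname{tr}(G(E)W)=\frac{\kappa\varkappa(\nu(E)+\varkappa)}{2m\eta\omega}\Big(\frac{\eta^2}{\omega-E}-\frac{\epsilon^2m^2}{\omega+E}\Big)-\frac{\kappa(m-\eta)}{2m}.
$$

For nonreal $\Lambda$, conditions (4.1) read

$$
(N(\omega+\Lambda)-fV)\hat u=(N(\omega-\Lambda)-fV)\hat v=\kappa fW(\hat u+\hat v).
$$

If $\Gamma(\omega+\Lambda)+\Gamma(\omega-\Lambda)=1$, they are solved by $\hat u=G(\omega+\Lambda)w$ and $\hat v=G(\omega-\Lambda)w$. In that case $i\Lambda$ is an eigenvalue.

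This condition again depends only on $p$. Let $Q(p)=p^2-\varkappa p+2\omega^2$. By (3.5),

$$
4\omega^2-h(p)=\frac{Q(p)Q(-p)}{p^2+\omega^2},\qquad 2(p+\varkappa)+\frac{h(p)}{p}=\frac{(p+\varkappa)Q(-p)}{p^2+\omega^2}.
\tag{5.2}
$$

Together with (3.3), these identities give

$$
\frac{\nu_--\nu_+}{\Lambda}=\frac{2\omega}{p},\qquad
\frac{\nu_++\varkappa}{2\omega+\Lambda}+\frac{\nu_-+\varkappa}{2\omega-\Lambda}=\frac{2\omega(p+\varkappa)}{Q(p)} .
$$

The condition therefore becomes the cubic equation

$$
P(p):=(p-a)Q(p)+bp(p+\varkappa)=0,\qquad a=\frac{\kappa\varkappa\eta}{m+\kappa(m-\eta)},\qquad b=\frac{\epsilon^2m^2}{\eta^2}\,a .
\tag{5.3}
$$

### Bifurcation of eigenvalues from the essential spectrum

**Theorem 5.1.** *Let $\kappa>0$ and $\omega_0\in(m/3,m)$. There is $\epsilon_0>0$ such that, for $\omega\in[\omega_0,m)$ and $0<|\epsilon|<\epsilon_0$, the operator $\mathbf A(\epsilon)$ has eigenvalues $\pm\lambda$ and $\pm\bar\lambda$ with*

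$$
\lambda=i(2\omega+\zeta(\epsilon)),\qquad \operatorname{Im}\zeta(\epsilon)<0,\qquad \lim_{\epsilon\to0}\zeta(\epsilon)=0 .
$$

*In particular, these solitary waves are spectrally unstable.*

*Proof.* Uniformly in $\omega\in[\omega_0,m)$, we have $0<a\le\kappa\varkappa$ and $0<b\le C\epsilon^2\varkappa$ for small $\epsilon\ne0$. The roots $(\varkappa\pm i\sqrt{9\omega^2-m^2})/2$ of $Q$ stay away from $\mathbb R$. So, for uniformly small $\epsilon$, we have $b<\varkappa$, and $P$ has nonreal roots $p_1,\bar p_1$ which tend to the roots of $Q$ as $\epsilon\to0$.

Since $P(0)<0<P(a)$, the third root $p_3$ lies in $(0,a)$. The sum of the roots gives

$$
2\operatorname{Re}p_1=\varkappa-b+a-p_3>0 .
$$

Evaluating $P(i\omega)=\omega(\omega-i\varkappa)(i\omega-a-b)$ and taking absolute values, we also get

$$
|p_1^2+\omega^2|^2=m^2\omega^2\,\frac{\omega^2+(a+b)^2}{\omega^2+p_3^2}>m^2\omega^2 .
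\tag{5.4}
$$

We claim that $p_1$ is a value of $p(\Lambda)$. In the variable $z=(p^2+\omega^2)/(m\omega)$,

$$
h(p)=m^2+\omega^2-m\omega(z+1/z).
$$

By (3.5), $|z|=1$ would force $\Lambda\in\Sigma$. As $z=m/\omega$ at $\Lambda=0$ and $\mathcal D$ is connected, $|z|>1$ throughout $\mathcal D$.

The value $z_1$ corresponding to $p_1$ is nonreal, and $|z_1|>1$ by (5.4). So $h(p_1)$ is nonreal, and each of its square roots $\Lambda$ lies in $\mathcal D$. The map $z\mapsto z+1/z$ is injective on $|z|>1$, hence $p(\Lambda)^2=p_1^2$. Both $p(\Lambda)$ and $p_1$ have positive real part, so they are equal.

The same argument applies to $\bar p_1$. By (5.3), we obtain four eigenvalues, none of which lies on $\mathbb R\cup i\mathbb R$. Finally, (5.2) and (5.4) show that $\Lambda^2\to4\omega^2$ as $\epsilon\to0$. We take for $2\omega+\zeta$ the value of $\Lambda$ in the fourth quadrant. $\square$

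## References

[1] N. Boussaïd, C. Cacciapuoti, R. Carlone, A. Comech, D. Noja, A. Posilicano, *Spectral stability and instability of solitary waves of the Dirac equation with concentrated nonlinearity*, Commun. Pure Appl. Anal. **22** (2023), 3029–3067; arXiv:2006.03345.

[2] C. Cacciapuoti, R. Carlone, D. Noja, A. Posilicano, *The one-dimensional Dirac equation with concentrated nonlinearity*, SIAM J. Math. Anal. **49** (2017), 2246–2268.

[3] V. Buslaev, A. Komech, E. Kopylova, D. Stuart, *On asymptotic stability of solitary waves in a nonlinear Schrödinger equation*, arXiv:math-ph/0702013.

[4] A. Komech, E. Kopylova, D. Stuart, *On asymptotic stability of solitons for nonlinear Schrödinger equation*, arXiv:0807.1878.

[5] A. Comech, E. Kopylova, *On spectral and orbital stability for the Klein–Gordon equation coupled to an anharmonic oscillator*, arXiv:2012.04413.

[6] S. Benvegnù, L. Dąbrowski, *Relativistic point interaction*, Lett. Math. Phys. **30** (1994), 159–167.

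[7] L. Heriban, M. Tušek, *Non-self-adjoint relativistic point interaction in one dimension*, arXiv:2205.05005.

[8] J. Behrndt, F. Gesztesy, H. Holden, R. Nichols, *Dirichlet-to-Neumann maps, abstract Weyl–Titchmarsh $M$-functions, and a generalized index of unbounded meromorphic operator-valued functions*, arXiv:1603.07089.
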